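# Isospectral Cayley graphs of all finite simple groups, and large families of degree four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubotzky, Samuels and Vishne constructed isospectral non-isomorphic Cayley graphs of $\mathrm{PSL}_d(q)$, for $d\ge5$ and $d\neq6$, with degree exponential in $d$. We show that every non-abelian finite simple group has such a pair of connected Cayley graphs of absolutely bounded degree. Degree 12 suffices with finitely many exceptions. For all large $n$, each of $A_n$ and $S_n$ has at least $2^{n^{1/6}/7}$ pairwise non-isomorphic connected 4-regular Cayley graphs with a common spectrum. Classical groups of dimension $n$ over any finite field have equally large families of degree at most 28.

## 1. Introduction

For a symmetric subset $S\not\ni1$ of a group $G$, the graph $\mathrm{Cay}(G,S)$ joins $x$ to $xs$ for $s\in S$. Write $[S]=\sum_{s\in S}s\in\mathbb CG$. Two graphs are *isospectral* if their adjacency matrices have the same eigenvalues, with multiplicities.

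Call $\mathrm{Cay}(G,S)$ and $\mathrm{Cay}(G,S')$ *$G$-isospectral* if $[S]$ and $[S']$ are conjugate by a unit of $\mathbb CG$. Equivalently, they have the same spectrum in every complex representation of $G$. This implies that the graphs are isospectral.

### Previous results

Babai [B] found $k$ pairwise non-isomorphic isospectral Cayley graphs of the dihedral group of order $2p$, for primes $p>64k$. Many more dihedral examples, including 6-regular pairs, appear in [AJJ, AJG]. See [LZ, §4] for a survey.

For simple groups, the strongest result I know is the main theorem of Lubotzky, Samuels and Vishne [LSV]. If $d\ge5$, $d\ne6$ and $q^e>4d^2+1$, then $\mathrm{PSL}_d(q^e)$ has isospectral non-isomorphic connected Cayley graphs of degree $2(q^d-1)/(q-1)$. This degree is at least $2^{d+1}-2\ge62$, and their method gives $\varphi(d)/2$ graphs.

The published version [LSV, §5] also observes that examples pass from a subgroup to the whole group by taking disjoint copies and then complements. This covers $S_n$ for large $n$, but with degree close to $n!$. Abdollahi, Janbaz and Jazaeri [AJJ] proved that every non-solvable group has a Cayley graph not determined by its spectrum. That statement does not bound the degree or require the second graph to be a Cayley graph of the same group.

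### New results

**Theorem A.** Let $G=A_n$ or $S_n$, with $n$ sufficiently large. Then $G$ has at least $2^{n^{1/6}/7}$ connected 4-regular Cayley graphs that are pairwise $G$-isospectral and non-isomorphic.

**Theorem B.** Let $G$ be a finite simple classical group whose natural module has dimension $d\ge d_0$, where $d_0$ is an absolute constant. Then $G$ has at least $2^{d^{1/6}/7}$ connected Cayley graphs of degree at most 28 that are pairwise $G$-isospectral and non-isomorphic.

**Theorem C.** Let $G$ range over the non-abelian finite simple groups.

1. There is an absolute constant $r_0$ such that every $G$ has two isospectral non-isomorphic connected Cayley graphs of degree at most $r_0$.
2. All but finitely many $G$ have two $G$-isospectral non-isomorphic connected Cayley graphs of degree 12.
3. For each $k\ge1$, all but finitely many $G$ have $2^k$ pairwise $G$-isospectral non-isomorphic connected Cayley graphs of degree $2+2\cdot9^{k+1}$.

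For groups of Lie type of bounded rank, the graphs in (2) and (3) can be chosen to be expanders.

**Theorem D.** Let $G$ be a finite simple group of Lie type. The size of any family of pairwise $G$-isospectral non-isomorphic connected Cayley graphs of $G$ is bounded in terms of their degree and the rank of $G$.

Theorem C removes both the restriction on the group and the growth of the degree in [LSV]. Theorems A and B replace $\varphi(d)/2$ graphs of exponential degree by superpolynomially many graphs of constant degree. With Theorem D they give a dichotomy: a class of non-abelian finite simple groups has arbitrarily large families of this kind in bounded degree if and only if its ranks are unbounded, where $A_n$ is given rank $n$.

Connected graphs of degree 2 are cycles, so the degree in Theorem A is within one of optimal. I do not know whether 3 is possible. The results concern graphs only, whereas [LSV] also treats higher Laplacians of complexes.

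Isospectrality in Theorem A comes from a switching inside the group algebra, in the spirit of Godsil and McKay [GM]. It rests on cocycles that are trivial on every cyclic subgroup, a classical source of Gassmann–Sunada triples (compare [BGG]). Theorems A, B and D do not use the classification of finite simple groups.

Permutations are composed from right to left.

## 2. The construction for Theorem A

Let $n$ be large and let $p$ be the largest prime with $p\equiv5\pmod 8$ and $p\le2n^{1/6}$. Put $t=\lfloor p/12\rfloor$. By the prime number theorem for arithmetic progressions,
$$t=(1/6-o(1))\,n^{1/6}.\tag{1}$$

### 2.1. A module and a space of functions on it

Let $L=\mathrm{PSL}_2(p)$ act on $\mathbf P=\mathbb F_p\cup\{\infty\}$. Since $-1$ is a square, $L$ contains the involutions
$$\ell_1(z)=1-z,\qquad \ell_2(z)=-z,\qquad \ell_3(z)=1/z.$$
They generate $L$, because their products include $z\mapsto z+1$ and $z\mapsto-1/z$. The element $\ell_2$ commutes with $\ell_3$, and $\ell_1\ell_3$ has order 3.

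**Lemma 1.** There are an $\mathbb F_2L$-module $W$ of dimension $t(p-1)$ without non-zero fixed vectors, a vector $\chi\in W$, and a $t$-dimensional space $U_0$ of functions $W\to\mathbb F_2$ vanishing at $0$, with the following properties.

* (a) $\chi$ is fixed by $\ell_1$ and $\ell_3$, and its orbit $X=L\chi$ spans $W$.
* (b) For $u\in U_0$ and $\ell\in L$, the function $u\circ\ell+u$ is linear.
* (c) If $u\in U_0$, $c\in\mathbb F_2$, and $u+c$ agrees on $X$ with a linear function, then $u=0$.

*Proof.* Let $E\subset\mathbb F_2^{\mathbf P}$ consist of the vectors of even weight. Put $V=E/\langle\mathbf 1\rangle$, where $\mathbf 1$ is the all-one vector.

We first check that $V$ is irreducible (see also [M]). Over $\overline{\mathbb F}_2$, the translation group acts on $V$ by its $p-1$ non-trivial characters, each occurring once. Index the eigenlines by $\mathbb F_p^\times$. The maps $z\mapsto a^2z$ permute them in two orbits, the squares and the non-squares. The Frobenius map of $\overline{\mathbb F}_2$ multiplies the index by 2, which is a non-square. Hence $V$ is irreducible over $\mathbb F_2$. An endomorphism acts by a single scalar on each of the two orbits of lines, so the field $K=\mathrm{End}_L(V)$ has degree at most 2 over $\mathbb F_2$.

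The group $\langle\ell_1,\ell_3\rangle$ has order 6. Its fixed space in $V$ therefore has $\mathbb F_2$-dimension at least $(p+1)/6-2$, and $K$-dimension at least $\lceil(p-11)/12\rceil=t$. Let $\chi\in W:=V^t$ have as its coordinates $t$ vectors of this fixed space that are independent over $K$. By the Jacobson density theorem, $\chi$ generates $W$. This proves (a).

No $\ell\in L$ sends a vector $w\in E$ to $w+\mathbf 1$. Indeed, all cycles of such an $\ell$ on $\mathbf P$ would have even length, whereas an element of $L$ without fixed points has order dividing the odd number $(p+1)/2$. So there is an $L$-invariant function $\theta:E\to\mathbb F_2$ with $\theta(0)=0$ and $\theta(w+\mathbf 1)=\theta(w)+1$. (This device occurs in Isbell's work on homogeneous games [I].)

The function $\kappa(w)=\theta(w)+w(\infty)$ descends to $V$, and
$$\kappa(\ell w)+\kappa(w)=(\ell w)(\infty)+w(\infty)$$
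is linear in $w$. Let $U_0$ consist of the functions
$$u_\lambda(w_1,\dots,w_t)=\sum_i\lambda_i\kappa(w_i),\qquad\lambda\in\mathbb F_2^t.$$
Then (b) holds.

Suppose that $u_\lambda+c$ agrees on $X$ with a linear function $b$, and that some $\lambda_i=1$. For each $\ell$, the linear functions $u_\lambda\circ\ell+u_\lambda$ and $b\circ\ell+b$ agree on $X$, hence on $W$. So $u_\lambda+b$ is $L$-invariant. Restrict it to the $i$-th summand, pull back to $E$, and add $\theta$. We obtain an $L$-invariant linear function $w\mapsto w(\infty)+b_i(w)$ on $E$ with value 1 at $\mathbf 1$.

By 2-transitivity, an invariant linear function is constant on the vectors of weight 2. These vectors span $E$, and there are three of them with sum zero. So the function vanishes, a contradiction. This proves (c) and shows that $\dim U_0=t$. ∎

### 2.2. A small subset of the module

A *circuit* is a minimal linearly dependent subset of $X$. It has sum zero and at most $\dim W+1$ elements. A function on $X$ extends to a linear function if and only if it sums to zero on every circuit.

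Each circuit $R$ defines a linear form $(u,c)\mapsto\sum_{x\in R}(u(x)+c)$ on $U_0\oplus\mathbb F_2$. Choose at most $t+1$ circuits whose forms span all of these forms. By Lemma 1(c),
$$\text{if }u+c\text{ sums to zero on every chosen circuit, then }u=0.\tag{2}$$

Order each chosen circuit. Let $Y\subset W$ be the union of the $L$-orbits of all their partial sums, including $0$. Then $X\subset Y$, and every element of $Y$ can be reached from $0$ within $Y$ by adding elements of $X$ one at a time. Moreover,
$$2|Y|\le2+2(t+1)\,|L|\dim W=(1+o(1))\,p^6/144<n/2.$$

Put $U=\{u\in U_0:\sum_{y\in Y}u(y)=0\}$. Then $|U|\ge2^{t-1}$.

### 2.3. The permutations

Choose $k\in\{0,1,2,3\}$ so that $m=n-2|Y|-3k$ is odd and $(m-1)/2+k$ is even. This is possible because two values of $k$ make $m$ odd, and increasing $k$ by 2 decreases $(m-1)/2+k$ by 1.

Let $F_0$ be the disjoint union of $\mathbb Z/m$ and $k$ copies of $\mathbb Z/3$. We call these pieces *polygons*. Plain integers denote points of $\mathbb Z/m$, and $z_j$ denotes a point of the $j$-th copy of $\mathbb Z/3$. Put
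$$\Omega=(Y\times\mathbb F_2)\sqcup F_0,\qquad o=(0,0),\qquad o'=(0,1),\qquad F=F_0\cup\{o,o'\}.$$
Then $|\Omega|=n$, and we identify $S_n$ with $\mathrm{Sym}(\Omega)$. Each permutation below fixes all points not mentioned in its definition.

Let $L$ act by $\ell(y,\epsilon)=(\ell y,\epsilon)$. These permutations are even and fix $F$ pointwise. On every polygon, let $a_1$ act by $z\mapsto1-z$ and $a_3$ by $z\mapsto-z$. Both are even, by the choice of $k$. Put
$$a_2=(o,\,0)\,(4,\,-4)^\eta\prod_{j=1}^k(j,\,1_j)(-j,\,-1_j).$$
Choose $\eta\in\{0,1\}$ so that $a_2$ is even if $G=A_n$ and odd if $G=S_n$.

Set $s_i=\ell_ia_i$. These are involutions in $G$, and
$$s_2s_3=s_3s_2,\qquad(s_1s_3)^{3m}=1.\tag{3}$$

**Lemma 2.** The group $\langle s_1,s_2,s_3\rangle$ contains $L\times\mathrm{Alt}(F_0\cup\{o\})$.

*Proof.* The group $A=\langle a_1,a_2,a_3\rangle$ is transitive on $F_0\cup\{o\}$. A block containing $o$ is invariant under $a_1$ and $a_3$. If it contains another point, it contains a whole polygon. Every polygon contains a fixed point of $a_2$, so the block is then $A$-invariant. Thus $A$ is primitive.

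Jordan's theorem on minimal degree [DM, §3.3] says that, for fixed $\mu$, a primitive group of sufficiently large degree contains the alternating group if it has a non-trivial element moving at most $\mu$ points. As $a_2$ moves at most 16 points, $A$ is alternating or symmetric.

The group $\langle s_1,s_2,s_3\rangle$ is a subdirect product of $L$ and $A$. The simple group $L$ is not a quotient of $A$, so this subdirect product is $L\times A$ by Goursat's lemma. ∎

For an $\mathbb F_2$-valued function $\phi$ on $Y$ or on $W$, define
$$\sigma_\phi(y,\epsilon)=(y,\epsilon+\phi(y)).$$
Let $Y_\chi=Y\cap(Y+\chi)$. This set has even size and contains $0$. For $y\in Y_\chi$, define
$$g(y,\epsilon)=(y+\chi,\epsilon),\qquad h(y,\epsilon)=(y,\epsilon+1).$$
Then $g$ and $h$ are commuting even involutions, and $h$ commutes with every $\sigma_\phi$. For linear $b$,
$$\sigma_b\,g\,\sigma_b=g\,h^{b(\chi)}.\tag{4}$$

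For $u\in U$, put $g_u=\sigma_ug\sigma_u$ and $C_u=\{g_u,g_uh\}$. Our generating sets are
$$\boxed{\ \Sigma_u=\{s_1,\ s_2,\ s_3g_u,\ s_3g_uh\}\ }$$
and we write $\Gamma_u=\mathrm{Cay}(G,\Sigma_u)$. We will need the fact that
$$s_1\text{ and }s_3\text{ commute with }g_u\text{ and }h.\tag{5}$$
To see this, let $\ell\in\{\ell_1,\ell_3\}$. It fixes $\chi$, so it commutes with $g$ and $h$. Also $\ell\sigma_u\ell=\sigma_u\sigma_b$, where $b=u\circ\ell+u$ is linear and $b(\chi)=0$. By (4), $\ell$ commutes with $g_u$. Finally, $a_1$ and $a_3$ fix $Y\times\mathbb F_2$ pointwise. This proves (5).

In particular $\Sigma_u$ consists of involutions. They are distinct, since $h\ne1$ and since $s_1,s_2,s_3g_u$ send the point $10$ to $-9,10,-10$ respectively.

### 2.4. Isospectrality

**Proposition 3.** For each $u\in U$ there is $v_u\in\mathbb Q[\mathrm{Alt}(\Omega\setminus F)]$ with $v_u^2=1$ and $v_u[\Sigma_0]v_u=[\Sigma_u]$.

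*Proof.* Let $W^*$ be the dual space of $W$. The vector $\sum_{y\in Y}y$ is fixed by $L$, so it is zero. Hence $\sigma_b\in\mathrm{Alt}(\Omega\setminus F)$ for every $b\in W^*$. The same holds for $\sigma_u$, by the definition of $U$.

The elements
$$e_w=\frac1{|W|}\sum_{b\in W^*}(-1)^{b(w)}\sigma_b\qquad(w\in W)$$
are orthogonal idempotents with sum 1. For any function $\phi:W\to\mathbb F_2$, put
$$\rho_\phi=\sum_{w\in W}(-1)^{\phi(w)}e_w.$$
All the elements $\sigma_\phi$ and $\rho_\psi$ commute with one another, and
$$\sigma_{\phi+\psi}=\sigma_\phi\sigma_\psi,\qquad\rho_{\phi+\psi}=\rho_\phi\rho_\psi,\qquad\ell^{-1}\sigma_\phi\ell=\sigma_{\phi\circ\ell},\qquad\ell^{-1}\rho_\phi\ell=\rho_{\phi\circ\ell}.$$
By Fourier inversion, $\rho_b=\sigma_b$ whenever $b$ is linear.

Set $v_u=\sigma_u\rho_u$, so that $v_u^2=1$. For $\ell\in L$ the function $b=u\circ\ell+u$ is linear. Therefore
$$\ell^{-1}v_u\ell=v_u\sigma_b\rho_b=v_u.$$
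The $a_i$ are supported on $F$, so they also commute with $v_u$. Hence $v_u$ commutes with $s_1,s_2,s_3$.

By (4), the sum $g+gh$ commutes with $\sigma_b$ for every $b\in W^*$, and hence with $\rho_u$. Thus
$$v_u(g+gh)v_u=\sigma_u(g+gh)\sigma_u=g_u+g_uh.$$
Since $[\Sigma_0]=s_1+s_2+s_3(g+gh)$, the result follows. ∎

## 3. Connectedness and non-isomorphism

**Proposition 4.** Each $\Gamma_u$ is connected. If $\Gamma_u\cong\Gamma_{u'}$, then $u=u'$.

*Proof.* Let $f:\Gamma_u\to\Gamma_{u'}$ be an isomorphism. We may assume $f(1)=1$.

For $Q,Q'\subset G$, write $Q\to Q'$ if $f(xQ)=f(x)Q'$ for all $x\in G$. This relation is compatible with products, inverses, unions, intersections and differences. Call $Q$ *stable* if $Q\to Q$, and call an element stable if its singleton is. The stable elements form a subgroup, which $f$ fixes pointwise.

**Step 1: the 4-cycles.** Write $R_u=s_3C_u=\{r,r'\}$. The twelve products of two distinct generators act on the point $10\in\mathbb Z/m$ as follows.

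| Products | Image of $10$ |
|---|---|
| $s_1r,\ s_1r'$ | $11$ |
| $rs_1,\ r's_1$ | $9$ |
| $s_1s_2,\ s_2s_1$ | $-9$ |
| $s_2r,\ s_2r',\ rs_2,\ r's_2$ | $-10$ |
| $rr',\ r'r$ | $10$ |

In the third row, $s_1s_2(o)=1$ and $s_2s_1(o)=0$. In the fourth row, the first two products send $o$ into $Y\times\mathbb F_2$, while the last two send it to $0\in\mathbb Z/m$. Since $r\ne r'$, the only equality among the twelve products is $rr'=r'r$.

So an edge lies on a 4-cycle exactly when its label is in $R_u$. It follows that $R_u\to R_{u'}$ and that $\{s_1,s_2\}$ is stable.

**Step 2: stable elements.** Since $R_uR_u=R_{u'}R_{u'}=\{1,h\}$, the element $h$ is stable. The permutation $hs_2h$ moves $o'$, while $s_1$ and $s_2$ fix $o'$. So, by (5),
$$\{s_1,s_2\}\cap h\{s_1,s_2\}h=\{s_1\}.$$
Hence $s_1$ and $s_2$ are stable.

As $3m$ is odd, (3) and (5) give $(s_1R_u)^{3m}=C_u^{3m}=C_u$, and likewise for $u'$. Therefore
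$$C_u\to C_{u'}.\tag{6}$$
It follows that $R_uC_u=\{s_3,s_3h\}$ is stable. The element $s_2$ commutes with $s_3$ but not with $h$. So this set meets its conjugate by $s_2$ in $\{s_3\}$, and $s_3$ is stable.

By Lemma 2, all elements of $L$ and of $\mathrm{Alt}(F_0\cup\{o\})$ are stable. The latter group and its conjugate by $h$ generate $\mathrm{Alt}(F)$. So all elements of $\mathrm{Alt}(F)$ are stable.

**Step 3: 3-cycles.** Fix distinct points $\alpha,\beta,\gamma,\delta\in F_0$. For $\omega\in\Omega\setminus\{\alpha,\beta\}$, let $\tau_\omega=(\alpha,\beta,\omega)$. We claim that
$$T_y=\{\tau_{(y,0)},\tau_{(y,1)}\}$$
is stable for every $y\in Y$. For $y=0$ this follows from Step 2. By the construction of $Y$, it suffices to pass from $y$ to a non-zero $y'=y+\ell\chi\in Y$.

Put $C=\ell C_u\ell^{-1}$ and $h'=\ell h\ell^{-1}$. Both elements of $C$ are involutions that conjugate $T_y$ to $T_{y'}$. Hence
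$$Q:=C\,T_y\,C=T_{y'}\cup T_{y'}h'.$$
The right side does not depend on $u$, so $Q$ is stable by (6).

The stable element $\nu=(o,\gamma,\delta)$ commutes with both elements of $T_{y'}$. Since $h'$ exchanges $o$ and $o'$, every element of $\nu T_{y'}h'\nu^{-1}$ sends $\gamma$ to $o'$. But every element of $Q$ fixes $\gamma$. Thus $Q\cap\nu Q\nu^{-1}=T_{y'}$, which proves the claim.

All the sets obtained in Steps 1–3 lie in $\langle\Sigma_u\rangle$. Applying these steps to the identity map of $\Gamma_u$ shows that $\langle\Sigma_u\rangle$ contains every $\tau_\omega$, and hence contains $A_n$. By the choice of $\eta$, it equals $G$. So $\Gamma_u$ is connected.

**Step 4: $f$ is a conjugation on $A_n$.** This is a directed variant of a theorem of Zhou [Z]. The set of all $\tau_\omega$ is stable. So for each $x\in A_n$ there is a permutation $\pi_x$ of $\Omega\setminus\{\alpha,\beta\}$ with
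$$f(x\tau_\omega)=f(x)\,\tau_{\pi_x(\omega)}.$$

Give the arc from $x$ to $x\tau_\omega$ the label $\omega$. We have $\tau_\omega^2=\tau_\omega^{-1}$, and $\tau_\omega\tau_{\omega'}=(\alpha,\omega)(\beta,\omega')$ for $\omega\ne\omega'$. Hence the closed directed walks of length 3 are exactly those with constant label. The closed directed walks of length 4 are exactly those labelled $\omega,\omega',\omega,\omega'$ with $\omega\ne\omega'$.

The walks of length 3 show that $\pi_{x\tau_\omega}(\omega)=\pi_x(\omega)$. They also show that the arc entering $x$ with label $\omega'$ is sent to an arc with label $\pi_x(\omega')$. Comparing the second and fourth arcs of the walk $\omega,\omega',\omega,\omega'$ from $x$ now gives $\pi_{x\tau_\omega}(\omega')=\pi_x(\omega')$.

So $\pi_x=\pi$ is independent of $x\in A_n$. Extending $\pi$ to fix $\alpha$ and $\beta$, we get $f(x)=\pi x\pi^{-1}$ on $A_n$.

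**Step 5: conclusion.** By Steps 2 and 3, $\pi$ fixes $F$ pointwise and preserves each pair $\{y\}\times\mathbb F_2$. Thus $\pi=\sigma_\phi$ for some $\phi:Y\to\mathbb F_2$ with $\phi(0)=0$. Since $f$ fixes $L$ pointwise, $\phi$ is $L$-invariant.

Put $\psi=\phi+u+u'$ on $Y$. By (6), $\sigma_\psi g\sigma_\psi\in\{g,gh\}$. So $\psi(y+\chi)+\psi(y)$ is constant on $Y_\chi$. Taking $y=0$ shows that the constant is $\psi(\chi)$.

For each $\ell\in L$, the function $\psi\circ\ell$ differs from $\psi$ by a linear function, so it satisfies the same identity. Therefore
$$\psi(y+x)=\psi(y)+\psi(x)\qquad\text{whenever }x\in X\text{ and }y,\ y+x\in Y.$$
Apply this along the partial sums of a chosen circuit. It shows that $\psi$ sums to zero on that circuit. On the single orbit $X$, the function $\psi$ equals $u+u'$ plus a constant. By (2), $u=u'$. ∎

Theorem A follows from Propositions 3 and 4, the bound $|U|\ge2^{t-1}$, and (1).

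## 4. Classical groups: proof of Theorem B

Let $\Gamma[K_j]$ be the graph obtained from $\Gamma$ by replacing each vertex by a $j$-clique and each edge by a complete bipartite graph. For fixed $j$, this graph determines $\Gamma$. Indeed, the operation just multiplies by $j$ the size of each class of vertices with equal closed neighbourhoods.

Write $G$ as the central quotient of $\widehat G=\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$, where $V$ is now the natural module. Decompose
$$V=V_1\oplus\dots\oplus V_N\oplus V_0.$$
In the linear case, $V_1,\dots,V_N$ are lines and $V_0=0$. Otherwise the sum is orthogonal, $V_1,\dots,V_N$ are hyperbolic planes, and $V_0$ is anisotropic of dimension at most 2. So $N\ge d/2-1$.

Permuting $V_1,\dots,V_N$ with their standard bases embeds the perfect group $A_N$ in $\widehat G$, and hence in $G$. Put $n=N-5$ and $H=A_n\times Z$, where $Z$ is generated by a 5-cycle on the last five indices. Carry out the construction of §2 in $A_n$. Number the points so that those outside $F$ are $1,\dots,j$. Then $j<n/2$.

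Let $M\le\widehat G$ be the classical group of the same type on $V_{j+1}\oplus\dots\oplus V_N\oplus V_0$, acting trivially on the other summands. It commutes with every $v_u$.

With the usual numbering of simple roots (relative roots in the twisted cases), $M$ contains the root subgroups of the simple roots of index greater than $j$, and of their negatives. The remaining simple roots are $\varepsilon_i-\varepsilon_{i+1}$ for $i\le j$. Their root subgroups, and those of their negatives, are conjugate under $A_n$ to the root subgroup of $\varepsilon_{j+1}-\varepsilon_{j+2}$. Hence $\langle A_n,M\rangle=\widehat G$.

The group $M$ is quasisimple. Finite simple groups of Lie type are 2-generated [St], so $M$ is too. Take the images in $G$ of two generators and their inverses, and let $D$ consist of those that lie outside $H$. Then $|D|\le4$ and $\langle H,D\rangle=G$. Define
$$\Sigma_u^+=\big((\Sigma_u\cup\{1\})Z\setminus\{1\}\big)\cup D.$$
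This is a symmetric generating set of size at most $24+4=28$. As $v_u$ commutes with $Z$ and $D$, we have $v_u[\Sigma_0^+]v_u=[\Sigma_u^+]$.

An edge with label in $H$ lies in a 10-clique, so it lies in at least 8 triangles. The triangles on an edge with label $z\in D$ correspond to factorisations $z=ab$ with $a,b\in\Sigma_u^+$. One factor must lie in $D\setminus\{z\}$, so there are at most 6.

Consequently the edges lying in at least 8 triangles form disjoint copies of $\Gamma_u[K_5]$. So $\mathrm{Cay}(G,\Sigma_u^+)$ determines $\Gamma_u$, and hence determines $u$. The count follows from (1), since $n\ge d/2-6$ and $2^{-1/6}/6>1/7$. ∎

## 5. All large simple groups: Theorem C(2) and (3)

We use two results on a uniformly random pair $(x,y)$ in a non-abelian finite simple group $G$.

* For any fixed non-trivial word $w$, the probability that $x,y$ generate $G$ and $w(x,y)\ne1$ tends to 1 as $|G|\to\infty$ [DPSS].
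* In groups of Lie type of bounded rank, with probability tending to 1, the Cayley graph with generators $x^{\pm1},y^{\pm1}$ has expansion at least a positive constant depending only on the rank [BGGT].

Let $\Phi$ be the free group on $x,y$. Suppose we have finitely many finite symmetric subsets of $\Phi$, each containing $x$ and $y$, with pairwise non-isomorphic Cayley graphs. By König's lemma, their rooted balls of some fixed radius are already pairwise non-isomorphic.

By the first result, every sufficiently large $G$ is a quotient of $\Phi$ in which these balls are unchanged. The resulting Cayley graphs of $G$ are connected, have the original degrees, and are pairwise non-isomorphic. By the second result they can be chosen to be expanders in bounded rank, since adding edges does not decrease edge expansion. So it suffices to find such subsets whose images are $G$-isospectral.

**Proof of (2).** We use the standard comparison between the point graph and the line graph of a configuration. Let $Q=\{1,x,y,x^2y\}$ and $z=y^{-1}x^2y$. Put
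$$S=QQ^{-1}\setminus\{1\}=\{x,\ x^2,\ y,\ yx^{-1},\ x^2y,\ x^2yx^{-1}\}^{\pm1},$$
$$S'=Q^{-1}Q\setminus\{1\}=\{x,\ z,\ x^{-1}y,\ y,\ xy,\ x^2y\}^{\pm1}.$$
Then $[S]+4=[Q][Q]^*$ and $[S']+4=[Q]^*[Q]$, where $*$ is the usual involution of the group algebra. These two elements have the same spectrum in every finite-dimensional representation.

In $\mathrm{Cay}(\Phi,S)$, an edge labelled $x$ lies in at least four triangles:
$$x=x^2\cdot x^{-1}=x^{-1}\cdot x^2=(xy^{-1})\cdot y=(xy^{-1}x^{-2})\cdot(x^2y).$$
For $S'$, sort the factorisations of a generator into two generators by the exponent sums of $y$.

* The element $x$ has three, namely $(x^{i+1}y)(x^iy)^{-1}$ for $i=-1,0,1$.
* The element $z$ has two, namely $(x^iy)^{-1}(x^{i+2}y)$ for $i=-1,0$.
* The element $x^iy$ has at most two of the form $x^{\pm1}\cdot x^{i\mp1}y$, one of the form $x^{i\mp2}y\cdot z^{\pm1}$, and no others.

So no edge of $\mathrm{Cay}(\Phi,S')$ lies in four triangles, and the graphs are not isomorphic. ∎

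**Proof of (3).** We use sets with equal difference multisets, as in the dihedral examples of [B, AJJ]. Consider the $2^k$ sets
$$P=\Big\{\sum_{i=0}^k4^id_i:\ d_i\in D_i\Big\}\subset\mathbb Z,$$
where $D_0=\{0,1,3\}$ and each other $D_i$ is $\{0,1,3\}$ or its reflection $\{0,2,3\}$. Each $P$ has $3^{k+1}$ elements, contains 1, and has minimum 0 and maximum $4^{k+1}-1$. Reflection would change $D_0$. So no two of these sets are related by an isometry of $\mathbb Z$. Put
$$S_P=\{x^{\pm1}\}\cup\{x^{-i}y^{\pm1}x^j:\ i,j\in P\}.$$

The polynomial $P(x)=\sum_{i\in P}x^i$ factors over the digits, so its absolute value on the unit circle is independent of $P$. Hence, for two such sets, $P'(x)=P(x)w$ for a unitary element $w$ of the group algebra of the cyclic group $\langle x\rangle\le G$. Since
$$[S_P]=x+x^{-1}+P(x)^*(y+y^{-1})P(x),$$
we get $[S_{P'}]=w^*[S_P]w$ in $\mathbb CG$.

In $\mathrm{Cay}(\Phi,S_P)$, an edge labelled $x$ lies in at least six triangles, because $x=(y^{\pm1}x^j)(x^{-j}y^{\mp1}x)$ for $j\in P$. An edge with label other than $x^{\pm1}$ lies in at most four, because the parity of the exponent sum of $y$ forces one factor to be $x^{\pm1}$.

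So the graph determines the cosets of $\langle x\rangle$, each as a two-way infinite path. The neighbours of a vertex in any other coset adjacent to it form a translate of $P$. Thus the graph determines $P$ up to isometry. ∎

## 6. Removing the exceptions: Theorem C(1)

By (2), only finitely many groups remain, and for these any degree will do. So it suffices to prove the following.

**Proposition 5.** Every finite non-solvable group has two isospectral non-isomorphic connected Cayley graphs.

*Proof.* We begin with reductions used in [LSV, AJJ]. Connectedness may be ignored: isospectral regular graphs have equally many components, and if they are disconnected we take complements. A pair passes from a subgroup to the group by taking disjoint copies. It passes from a quotient to the group by $\Gamma\mapsto\Gamma[K_j]$.

We may therefore assume that $G$ is a minimal simple group. By Thompson [T], $G$ is then one of the following:

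* $A_5$, $\mathrm{PSL}_2(7)$ or $\mathrm{PSL}_3(3)$;
* $\mathrm{PSL}_2(q)$, where $q\ge13$ is prime, or $q=2^e$ or $3^e$ with $e$ an odd prime;
* $\mathrm{Sz}(2^e)$, with $e$ an odd prime.

We use a known consequence of the classification [PV]; see also [CLX]. Let $C$ be a symmetric union of conjugacy classes of a non-abelian simple group $G$, with $\emptyset\ne C\subsetneq G\setminus\{1\}$. Then $\mathrm{Aut}(\mathrm{Cay}(G,C))$ lies in the group $\Delta$ generated by left and right translations, $\mathrm{Aut}(G)$, and inversion.

The socle of this automorphism group is therefore $G\times G$, whose normaliser in $\mathrm{Sym}(G)$ is $\Delta$. Consequently:

> $(*)$ An isomorphism between two such graphs that fixes 1 is an automorphism of $G$, possibly composed with inversion.

**The infinite families.** The eigenvalues of $\mathrm{Cay}(G,C)$ are $\xi([C])/\xi(1)$, with multiplicity $\xi(1)^2$, for the irreducible characters $\xi$. Raising the elements of $C$ to a power prime to $|G|$ permutes the characters by a Galois automorphism, so it preserves the spectrum. By $(*)$, it suffices to find two sets related by such a power map but not by $\mathrm{Aut}(G)$.

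For $\mathrm{PSL}_2(q)$, put $m_\pm=(q\pm1)/\gcd(2,q-1)$. These numbers are coprime. There are $\varphi(m_\pm)/2$ classes of elements of order $m_\pm$. Each is symmetric and is preserved by $\mathrm{PGL}_2(q)$. Power maps act transitively on the $\varphi(m_+m_-)/4$ unions of one class of each kind. An orbit of $\mathrm{Aut}(G)$ on these unions has size at most $e$, the degree of $\mathbb F_q$ over its prime field.

So we need $\varphi(m_+m_-)>4e$. For $q=8$ this reads $36>12$. For the other listed $q$ we have $m_+m_->16e^2$, and we use $\varphi(N)\ge\sqrt N$ for $N>6$.

For $\mathrm{Sz}(q)$ with $q=2^e$, use the coprime orders $q-1$ and $q+\sqrt{2q}+1$. By [Su], there are respectively $\varphi(q-1)/2$ and $\varphi(q+\sqrt{2q}+1)/4$ classes of these orders, all symmetric, and $|\mathrm{Out}(G)|=e$. The first number is at least $e$, because the residues $\pm2^i$ give $2e$ distinct units modulo $q-1$. The second exceeds 1, because $q+\sqrt{2q}+1\ge13$. So the same argument applies.

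**The groups $\mathrm{PSL}_2(7)$ and $\mathrm{PSL}_3(3)$.** Both contain $S_4$. In $S_4$, let $T$ be the set of transpositions and $T'$ the set of 4-cycles. Then
$$[T]^2=[T']^2=6+2[\text{double transpositions}]+3[\text{3-cycles}].$$
Both Cayley graphs are bipartite, so they are isospectral. The first contains $K_{3,3}$, on the subgroup $S_3$.

Suppose the second contains a $K_{3,3}$, with one side $\{1,c,c'\}$. The formula shows that $c$ is a 3-cycle and that two vertices have at most three common neighbours. So $1$ and $c$ determine this $K_{3,3}$, which is therefore invariant under conjugation by $c$. Hence $c'=c^{-1}$.

For a vertex $z$ on the other side, $z$, $cz$ and $c^{-1}z$ are then all 4-cycles. But $z$ maps some point of the support of $c$ into that support, so one of these three permutations has a fixed point. This is a contradiction.

**The group $A_5$.** Let $C,C'$ be the two classes of 5-cycles. Put $\tau=(13)(24)$ and
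$$Q=\{(123)^{\pm1},\ (124)^{\pm1},\ \tau\}\subset A_4.$$
The sums $[C]$ and $[C']$ act by equal scalars in the irreducible representations of dimensions 1, 4 and 5. Their scalars are interchanged between the two representations of dimension 3, and these two representations have isomorphic restrictions to $A_4$. So $C\cup Q$ and $C'\cup Q$ give isospectral graphs.

We have $[C]^2=12+5[C]+[C']+3[\text{3-cycles}]$, and symmetrically for $C'$. So in either graph, every edge not labelled $\tau$ lies in at least three triangles. An edge labelled $\tau$ lies in exactly two, given by $\tau=(123)(124)=(142)(132)$. The edges with labels in $Q$ are exactly the edges of the triangles that contain a $\tau$-edge.

An isomorphism fixing 1 would therefore preserve $Q$ and map $\mathrm{Cay}(A_5,C)$ onto $\mathrm{Cay}(A_5,C')$. By $(*)$, some odd permutation in $S_5$ would normalise $Q$. It would preserve $\{1,2\}$, $\{3,4\}$ and $\{5\}$, so it would be $(12)$ or $(34)$. Neither commutes with $\tau$, a contradiction. ∎

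## 7. Bounded rank: proof of Theorem D

The group $G$ has a faithful absolutely irreducible representation in its defining characteristic whose dimension $d$ is bounded in terms of the rank. For example, take a non-trivial composition factor of the adjoint module. All traces below are taken in this representation.

Let $r$ be the common degree of the graphs, and order each generating set as a tuple $\mathbf s=(s_1,\dots,s_r)$. Let $N$ be the number of positive words of length at most $2d^2$ in $r$ letters, including the empty word.

The traces of these $N$ words determine $\mathbf s$ up to $\mathrm{Aut}(G)$. To see this, note that the words of length less than $d^2$ span the full matrix algebra. Choose a basis $w_i(\mathbf s)$ among them. The trace form is non-degenerate, so the matrix $(\operatorname{tr}w_iw_j)$ is invertible. Hence $w_i(\mathbf s')$ is also a basis for any tuple $\mathbf s'$ with the same traces. The numbers $\operatorname{tr}(w_is_kw_j)$ then show that right multiplication by $s_k$ and by $s'_k$ have the same matrices in the respective bases. Thus $s_k\mapsto s'_k$ extends to an automorphism of $G$.

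Now fix one generating set $S$ in the family. For any other member $S'$, the elements $[S]^j$ and $[S']^j$ are conjugate in $\mathbb CG$. So they have the same sum of coefficients on each conjugacy class. As the coefficients are non-negative, every product of $j$ elements of $S'$ is conjugate to a product of $j$ elements of $S$.

All $N$ traces of every tuple in the family therefore lie in one set of at most $N$ values. Hence the family has at most $N^N$ members. ∎
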